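\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Tam}{\mathrm{Tam}}
\newcommand{\CTam}{\mathrm{CTam}}
\newcommand{\ATam}{\mathrm{ATam}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\lin}{\mathcal{L}}
\newcommand{\cyc}{\mathcal{C}}
\newcommand{\bad}{\mathcal{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wt}{\operatorname{wt}}

\title{Decomposition of Chains and Enumeration of Intervals in Cyclic and Affine Tamari Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cyclic and affine Tamari lattices were introduced in 2025 by Barkley and Defant, who found their cardinalities and the possible lengths of their maximal chains. In this work, we count their intervals. The formulas follow from a general identity: for every $k$, the series counting $k$-multichains in the cyclic Tamari lattices is the logarithmic derivative of the series counting them in the classical Tamari lattices. We prove it bijectively, by cutting both kinds of multichains into the same prime pieces along the rightmost paths of plane forests. The identity extends to $m$-Tamari lattices and to maximal chains counted by length. We also obtain product formulas for the numbers of longest chains in the cyclic and affine lattices.
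\end{abstract}

\maketitle

\section{Introduction}

The intervals of the Tamari lattice $\Tam_n$ were counted by Chapoton \cite{Cha}, who found the numbers that also count planar triangulations. A bijection was later given in \cite{BB}. Counting intervals has since become a standard problem for each new relative of the Tamari lattice. It was solved for the $m$-Tamari lattices in \cite{BFP} and for the greedy Tamari posets in \cite{BMC}, in both cases through a functional equation. Biane and Fang \cite{BF} recently explained the greedy formula for $m=1$ by showing that greedy intervals and bipartite planar maps decompose in the same way.

We consider here the cyclic Tamari lattice $\CTam_n$ and the affine Tamari lattice $\ATam_n$ of Barkley and Defant \cite{BD}. They are defined from translation-invariant total orders on $\ZZ$, and they are also lattices of torsion classes of algebras built on the oriented $n$-cycle. Their cardinalities are the Catalan numbers of types $B_n$ and $D_n$; see also \cite{Ada} for the algebraic side. Their maximal chains are maximal green sequences. The possible lengths of these chains are determined in \cite{BD}, and the maximal length for the oriented cycle had been found in \cite{AI}. Further enumerative work concerns the elements of related families, such as modules over Nakayama algebras \cite{GS} and pattern-avoiding total orders \cite{Li}. To our knowledge, the number of intervals was unknown for both lattices.

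Our main contribution is to solve this problem. Let $\Fib_j$ be the Fibonacci numbers, with $\Fib_1=\Fib_2=1$. We prove that the numbers of intervals in $\CTam_n$ and $\ATam_n$ are respectively
\begin{equation}\label{eq:main}
\gamma_n=\sum_{j=1}^n\frac jn\,\Fib_{j+3}\binom{4n}{n-j},
\qquad
\alpha_n=\gamma_n-\sum_{\substack{1\le j\le n\\ j\text{ odd}}}\frac{j(j+1)}n\binom{4n}{n-j}.
\end{equation}
The first values are $3,17,114,829,6328$ and $1,9,66,501,3928$. More generally, write $Z_k(Q)$ for the number of multichains $x_1\le\dots\le x_k$ in a poset $Q$. We show that, for every $k$,
\begin{equation}\label{eq:exp}
\sum_{n\ge0}Z_k(\Tam_{n+1})\,t^n=\exp\Big(\sum_{n\ge1}Z_k(\CTam_n)\,\frac{t^n}n\Big).
\end{equation}
The same holds for $m$-Tamari lattices, with weights, and in a modified form for maximal chains. For $k\ge3$ we know of no closed formula for the left-hand side, so \eqref{eq:exp} is then a reduction to the classical lattice and not an explicit count.

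Our method resembles that of \cite{BF}, from which we borrow the term \emph{backbone}. There, the order is realized on plane trees with nodes in pre-order, an interval is cut at a distinguished node of a rightmost path, and two families are compared by showing that they decompose alike. We cut all members of a multichain at once, and allow forests whose rightmost path may be infinite. No theorem of \cite{BF} is needed. Our product of pieces is a form of the product of Dyck paths in \cite{BMC}. The sorting of the pieces is modelled on Harder--Narasimhan filtrations and on the convex minorant decomposition behind Spitzer's identity \cite{Spi}.

Section~\ref{sec:defn} describes all our lattices in terms of forests. Section~\ref{sec:decomp} gives the decomposition of multichains and proves \eqref{eq:exp}. Section~\ref{sec:enum} applies it to intervals and to maximal chains.

\section{Classical, cyclic and affine Tamari lattices}\label{sec:defn}

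\subsection{The Tamari lattice on forests}

\begin{defn}
Let $I$ be an interval of $\ZZ$, whose elements we call \emph{nodes}. A \emph{forest} on $I$ is a map $f\colon I\to I\cup\{\infty\}$ with $f(i)\ge i$ such that, for all nodes $i,j$,
\begin{equation}\label{eq:nest}
i<j\le f(i)\quad\Longrightarrow\quad f(j)\le f(i).
\end{equation}
If $i<j\le f(i)$, then $j$ is a \emph{descendant} of $i$. A \emph{root} is a node that is not a descendant of any node. The \emph{backbone} of $f$ is the set of nodes $i$ with $f(i)=\infty$. Forests are ordered pointwise.
\end{defn}

By \eqref{eq:nest}, a node with a descendant on the backbone is itself on the backbone. If $f\le g$, then every root of $g$ is a root of $f$, and the backbone of $g$ contains that of $f$.

The forests on $\{0,\dots,n-1\}$ with empty backbone are the plane forests with $n$ nodes numbered in pre-order, $f(i)$ being the last node of the subtree at $i$. They form the Tamari lattice $\Tam_n$, see \cite{HT} or \cite{BFP}. From now on we fix $m\ge1$ and put
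\[
b(i)=m\lfloor i/m\rfloor+m-1.
\]
The roots of the forest $b$ are the multiples of $m$. By \cite[Proposition~4]{BFP}, the $m$-Tamari lattice $\Tam^{(m)}_n$ is isomorphic to the set of elements of $\Tam_{mn}$ lying above $b$.

\begin{defn}
A \emph{linear forest} of size $n\ge0$ is a forest $f\ge b$ on $\{0,\dots,mn-1\}$, with the value $\infty$ allowed. A \emph{cyclic forest} of size $n\ge1$ is a forest $f\ge b$ on $\ZZ$ with $f(i+mn)=f(i)+mn$ for all $i$. We denote the corresponding posets by $\lin_n$ and $\cyc_n$.
\end{defn}

Both posets have minimum $b$, and their maximum is the constant map $\infty$. They are closed under pointwise minimum, so they are lattices. In a cyclic forest, \eqref{eq:nest} applied to $j=i+mn$ gives
\begin{equation}\label{eq:short}
f(i)\ge i+mn\quad\Longrightarrow\quad f(i)=\infty.
\end{equation}

\begin{prop}\label{prop:linear}
The poset $\lin_n$ is isomorphic to $\Tam^{(m)}_{n+1}$.
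\end{prop}
\begin{proof}
Put $e=mn+m-1$. In an element of $\Tam^{(m)}_{n+1}$, the last $m$ nodes have value $e$. By \eqref{eq:nest}, so does every node with value at least $mn$. Deleting the last $m$ nodes and writing $\infty$ for $e$ gives the isomorphism.
\end{proof}

The backbone of a linear forest is thus its rightmost path, apart from the deleted nodes.

\subsection{The cyclic and affine Tamari lattices}

In \cite{BD}, the lattice $\CTam_n$ is realized as the set of total orders $\prec$ on $\ZZ$ that are invariant under translation by $n$ and avoid the pattern $312$. The latter means that there are no $i<j<l$ with $l\prec i\prec j$. These orders are compared by inclusion of their sets of inversions $\{(i,j): i<j,\ j\prec i\}$. The lattice $\ATam_n$ is isomorphic to the subposet of those orders for which the set $\{i: i+n\prec i\}$ is not a single class modulo $n$.

\begin{prop}\label{prop:cyclic}
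Let $m=1$, and let $\bad_n\subset\cyc_n$ be the set of forests whose backbone is a single class modulo $n$. Then $\CTam_n\cong\cyc_n$ and $\ATam_n\cong\cyc_n\setminus\bad_n$.
\end{prop}
\begin{proof}
Avoiding $312$ means that, for each $i$, the set $\{j>i: j\prec i\}$ has the form $\{j: i<j\le f(i)\}$. Transitivity of $\prec$ gives \eqref{eq:nest}. Conversely, given $f\in\cyc_n$ and $i<j$, declare $j\prec i$ if $j\le f(i)$, and $i\prec j$ otherwise. For $i<j<l$, the cycle $l\prec j\prec i\prec l$ is excluded by \eqref{eq:nest}. The cycle $i\prec j\prec l\prec i$ is excluded because $l\le f(i)$ implies $j\le f(i)$. Hence $\prec$ is a total order, and it avoids $312$. Inclusion of inversion sets is the pointwise order. Finally, by \eqref{eq:short}, we have $i+n\prec i$ exactly when $i$ is on the backbone.
\end{proof}

For general $m$, we call $\cyc_n$ the \emph{cyclic $m$-Tamari lattice}. It is a principal order filter of $\CTam_{mn}$.

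\subsection{Cover relations}

This subsection is only needed for maximal chains. Let $f\le g$ be both in $\lin_n$ or both in $\cyc_n$. A node $i$ is \emph{moved} if $f(i)<g(i)$. It is \emph{simply moved} if moreover $g(f(i)+1)=g(i)$. In the linear case, every forest is given the value $\infty$ at $mn$ by convention. In the cyclic case, nodes are counted modulo $mn$.

\begin{lemma}\label{lem:cover}
The forest $g$ covers $f$ if and only if exactly one node is moved and this node is simply moved.
\end{lemma}
\begin{proof}
Suppose that $i,v$ are nodes with $i\le v<g(i)$, and that $g(x)\le v$ whenever $i<x\le v$. Lower $g(i)$ to $v$, periodically in the cyclic case. The result $g_{i,v}$ is a forest: \eqref{eq:nest} holds at $i$ by hypothesis, and at the other nodes because values have only decreased.

Assume that $g$ covers $f$. Choose a moved node $i$ with $f(i)-i$ minimal. Its descendants in $f$ are not moved, so we may take $v=f(i)$. Then $f\le g_{i,v}<g$, whence $f=g_{i,v}$ and $i$ is the only moved node. Put $j=f(i)+1$, so that $g(j)\le g(i)$. If this inequality were strict, we could take $v=g(j)$ and obtain $f<g_{i,v}<g$. Thus $i$ is simply moved.

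Conversely, assume that $i$ is the only moved node, that it is simply moved, and that $f<h\le g$. With $j=f(i)+1$ we have $h(i)\ge j$, hence $h(i)\ge h(j)$. If the forests are cyclic and $j\equiv i \pmod{mn}$, then $h(i)=\infty$ by \eqref{eq:short}. Otherwise $h(j)=g(j)=g(i)$. In both cases $h=g$.
\end{proof}

\section{Decomposition of multichains}\label{sec:decomp}

We fix $k\ge0$. A \emph{linear} (resp.\ \emph{cyclic}) \emph{multichain} of size $n$ is a tuple $\Gamma=(f_1\le\dots\le f_k)$ in $\lin_n$ (resp.\ $\cyc_n$). We write $|\Gamma|=n$, and we always complete $\Gamma$ by $f_0=b$ and $f_{k+1}=\infty$.

\subsection{Properties of cuts}

\begin{defn}
The \emph{level} $\lambda(i)\in\{0,\dots,k\}$ of a node $i$ is the largest $r$ with $f_r(i)<\infty$. A node $c$ is a \emph{cut} of $\Gamma$ if it is a root of $f_{\lambda(c)}$. A linear multichain of positive size is \emph{prime} if $0$ is its only cut, and its level is then defined as $\lambda(0)$.
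\end{defn}

Equivalently, $c$ is a cut if, in each of $f_0,\dots,f_{k+1}$, it is a root or lies on the backbone. In particular a cut is a root of $b$, hence a multiple of $m$. The node $0$ is a cut of every linear multichain of positive size.

For example, take $m=1$, $k=2$, and the forests on $\{0,\dots,5\}$ with values
\[
f_1=(0,1,2,3,\infty,5),\qquad f_2=(1,1,\infty,3,\infty,\infty).
\]
The cuts are $0,2,4$, with levels $2,1,0$.

\begin{lemma}\label{lem:cuts}
Let $\Gamma$ be a linear or cyclic multichain of positive size.
\begin{enumerate}
\item If $j$ is the smallest level of a node, then $\Gamma$ has a cut of level $j$.
\item If $c<c'$ are cuts, then $\lambda(c)\ge\lambda(c')$.
\item If $c$ is a cut, $i<c$ and $f_r(i)<\infty$, then $f_r(i)<c$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), note that $f_j$ has empty backbone. Take a node $i$ of level $j$, and let $c$ be the leftmost node with $c\le i\le f_j(c)$. In the cyclic case it exists by \eqref{eq:short}. By \eqref{eq:nest}, $c$ is a root of $f_j$. In $f_{j+1}$, the node $i$ is on the backbone and is equal to $c$ or a descendant of $c$. Thus $c$ is on the backbone of $f_{j+1}$, so it has level $j$ and is a cut.

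For (2), the node $c'$ is a root of $f_{\lambda(c')}$, so $f_{\lambda(c')}(c)<c'$ is finite.

For (3), suppose that $f_r(i)\ge c$. Then $c$ is not a root of $f_r$, so it is on its backbone. This forces $f_r(i)=\infty$.
\end{proof}

The first point has the following immediate consequence.

\begin{cor}\label{cor:prime}
In a prime multichain of level $j$, the forests $f_0,\dots,f_j$ have empty backbone.
\end{cor}

\subsection{Construction of multichains}

\begin{defn}
Let $P_1,\dots,P_p$ be prime multichains with total size $n$. Their \emph{product} $P_1*\dots*P_p$ is obtained by placing them side by side on $\{0,\dots,mn-1\}$. The nodes and finite values of each factor are translated, and the values $\infty$ are kept. For $p\ge1$ and $0\le a<|P_1|$, the \emph{cyclic product} $\langle P_1,\dots,P_p;a\rangle$ is obtained by repeating this product periodically over $\ZZ$, with the first node of one copy of $P_1$ placed at $-ma$.
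\end{defn}

\begin{prop}\label{prop:product}
A product of primes with nonincreasing levels is a linear multichain, and a cyclic product of primes of equal levels is a cyclic multichain. In both cases, the cuts are exactly the first nodes of the factors.
\end{prop}
\begin{proof}
Condition \eqref{eq:nest} is void when $f(i)=\infty$. Otherwise it only involves nodes of the factor containing $i$. The inequalities $b\le f_1\le\dots\le f_k$ are preserved, since all translations are by multiples of $m$. We thus obtain multichains.

Let $c$ be the first node of a factor of level $j$. All factors to its left have level at least $j$. By Corollary~\ref{cor:prime}, the values of $f_j$ on these factors are finite, hence less than $c$. Therefore $c$ is a root of $f_j$, and so a cut. Conversely, a cut of the product is also a cut of the factor containing it, so it is the first node of that factor.
\end{proof}

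\subsection{Decomposition of multichains}

\begin{theorem}\label{thm:decomp}
\leavevmode
\begin{enumerate}
\item Every linear multichain is uniquely a product of $p\ge0$ primes with nonincreasing levels.
\item Every cyclic multichain of size $n$ is uniquely a cyclic product $\langle P_1,\dots,P_p;a\rangle$ of primes of equal levels and total size $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
The multichain of size $0$ is the empty product. Let $\Gamma$ have size $n\ge1$, and let $c<c'$ be consecutive cuts. In the linear case we also allow $c'=mn$ after the last cut. By Lemma~\ref{lem:cuts}(3), each $f_r$ restricts to a forest on $\{c,\dots,c'-1\}$. After translation by $-c$, these restrictions form a linear multichain $P$.

We claim that $P$ is prime. Suppose that a node $d$ with $c<d<c'$ gives a cut of $P$, and put $r=\lambda(d)$. Then $d$ is a root of the restriction of $f_r$, so $f_r(c)<d$. Thus $c$ is not on the backbone of $f_r$. Being a cut, it is a root of $f_r$. Hence $f_r(i)<c$ for all $i<c$, and $d$ is a root of $f_r$ itself. This makes $d$ a cut of $\Gamma$, a contradiction.

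By Lemma~\ref{lem:cuts}(2), the levels of the successive primes are nonincreasing. This proves existence in the linear case. In the cyclic case, the set of cuts is nonempty by Lemma~\ref{lem:cuts}(1), and it is invariant under translation by $mn$. The sequence of their levels is periodic and nonincreasing, hence constant. We take for $P_1$ the prime containing the node $0$, for $-ma$ its first node, and for $P_2,\dots,P_p$ the following primes in one period.

In both cases, uniqueness follows from Proposition~\ref{prop:product}.
\end{proof}

A weight $\wt$ on multichains, with values in a commutative $\mathbb{Q}$-algebra, is \emph{multiplicative} if $\wt(\Gamma)=\wt(P_1)\cdots\wt(P_p)$ in both cases of Theorem~\ref{thm:decomp}. Let $L(t)$, $C(t)$ and $\Pi_j(t)$ be the sums of $\wt(\Gamma)t^{|\Gamma|}$ over linear multichains, cyclic multichains and primes of level $j$ respectively.

\begin{theorem}\label{thm:log}
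For all $m\ge1$, $k\ge0$ and every multiplicative weight, we have
\[
L(t)=\prod_{j=0}^k\frac1{1-\Pi_j(t)},\qquad
C(t)=\sum_{j=0}^k\frac{t\,\Pi_j'(t)}{1-\Pi_j(t)}=\frac{t\,L'(t)}{L(t)}.
\]
In particular,
\[
\sum_{n\ge0}Z_k\big(\Tam^{(m)}_{n+1}\big)\,t^n=\exp\Big(\sum_{n\ge1}Z_k(\cyc_n)\,\frac{t^n}n\Big),
\]
which is \eqref{eq:exp} when $m=1$.
\end{theorem}
\begin{proof}
A linear multichain consists of one sequence of primes for each level, which gives $L$. For a cyclic multichain of level $j$, the pair $(P_1,a)$ contributes $t\Pi_j'$ and the sequence $(P_2,\dots,P_p)$ contributes $1/(1-\Pi_j)$. This gives $C$, which is visibly $tL'/L$. For the last claim we take $\wt=1$ and use Propositions~\ref{prop:linear} and~\ref{prop:cyclic}.
\end{proof}

For $k=1$, this shows that $\cyc_n$ has $\binom{(m+1)n}{n}$ elements, the Fuss--Catalan number of type $B$. For $m=1$ and $k=3$, the numbers $1,4,26,218$ for $\Tam_1,\dots,\Tam_4$ give $4,36,406$ for $\CTam_1,\CTam_2,\CTam_3$.

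\begin{rem}
Give each node $i$ a weight depending arbitrarily on the tuple $(f_r(i)-i)_{1\le r\le k}$, and take the product over all nodes (over one period in the cyclic case). This weight is multiplicative. Theorem~\ref{thm:log} therefore also transfers refined counts, such as counts by the numbers of leaves of the forests, or counts with a bound on the sizes of finite subtrees.
\end{rem}

\section{Intervals and maximal chains}\label{sec:enum}

\subsection{Intervals in the cyclic lattices}

By \cite{BFP}, and \cite{Cha} for $m=1$, we have for $n\ge1$
\[
Z_2\big(\Tam^{(m)}_n\big)=\frac{m+1}{n(mn+1)}\binom{(m+1)^2n+m}{n-1}.
\]
Let $s$ be the power series in $t$ defined by $s=t(1+s)^{(m+1)^2}$. The derivative of the polynomial $(1+z)^{m+1}(1-mz)$ is $(1+z)^m(1-m(m+2)z)$. By Lagrange inversion, the formula above is equivalent to
\begin{equation}\label{eq:T}
T(t):=1+\sum_{n\ge1}Z_2\big(\Tam^{(m)}_n\big)\,t^n=(1+s)^{m+1}(1-ms).
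\end{equation}
Since $t\,s'(t)=s(1+s)/(1-m(m+2)s)$, we also have
\begin{equation}\label{eq:dT}
t\,T'(t)=s(1+s)^{m+1}.
\end{equation}

\begin{theorem}\label{thm:cyclic}
The intervals of the cyclic $m$-Tamari lattices are counted by
\[
1+\sum_{n\ge1}Z_2(\cyc_n)\,t^n=\frac{s(1+s)^{m+1}}{(1+s)^{m+1}(1-ms)-1}.
\]
In particular, $\CTam_n$ has $\gamma_n$ intervals, with $\gamma_n$ given by \eqref{eq:main}.
\end{theorem}
\begin{proof}
For $k=2$ and $\wt=1$ we have $L=(T-1)/t$. Theorem~\ref{thm:log} gives $1+C=tT'/(T-1)$, and we substitute \eqref{eq:T} and \eqref{eq:dT}. For $m=1$ we obtain
\[
C=\frac{3s+2s^2}{1-s-s^2}=\sum_{j\ge1}\Fib_{j+3}\,s^j,
\]
and Lagrange inversion gives $[t^n]s^j=\frac jn\binom{4n}{n-j}$.
\end{proof}

\subsection{Intervals in the affine lattices}

In this subsection $m=1$. Let $\bad_n^0\subset\lin_n$ be the set of linear forests with backbone $\{0\}$.

\begin{lemma}\label{lem:bad}
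Every linear multichain meeting $\bad_n^0$ is prime. The cyclic multichains meeting $\bad_n$ are exactly the $\langle P;a\rangle$ with $P$ meeting $\bad_n^0$ and $0\le a<n$.
\end{lemma}
\begin{proof}
A forest in $\bad_n^0$ has no root or backbone node other than $0$, which proves the first claim. A forest in $\bad_n$ has no root. The cuts of a multichain containing it thus lie on its backbone, which is one class modulo $n$. Since cuts exist, they form exactly this class. Hence there is one prime per period, and it meets $\bad_n^0$. The converse is clear.
\end{proof}

Thus, for every $k$, the difference $Z_k(\CTam_n)-Z_k(\ATam_n)$ is $n$ times the number of linear multichains meeting $\bad_n^0$. We now compute this number for $k=2$.

\begin{theorem}\label{thm:affine}
With $s=t(1+s)^4$, we have
\[
\sum_{n\ge1}Z_2(\ATam_n)\,t^n=\frac{3s+2s^2}{1-s-s^2}-\frac{2s}{(1-s^2)^2}.
\]
In particular, $\ATam_n$ has $\alpha_n$ intervals, with $\alpha_n$ given by \eqref{eq:main}.
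\end{theorem}
\begin{proof}
Take $k=2$ and $\wt=1$. We first identify two of the three factors of $L=(T-1)/t$. The products of primes of level $2$ are the pairs $f\le g$ with empty backbones, that is, the intervals of $\Tam_n$. Hence $1/(1-\Pi_2)=T$. The nonempty products of primes of level $0$ are the pairs with $f(0)=g(0)=\infty$. Deleting the node $0$ from such a pair leaves an arbitrary linear interval. Hence $1/(1-\Pi_0)=1+tL=T$.

A linear interval $f\le g$ meeting $\bad_n^0$ is of exactly one of two kinds.
\begin{itemize}
\item We have $f\in\bad_n^0$. Deleting the node $0$ leaves an arbitrary linear interval whose lower forest has empty backbone, that is, one with no prime of level $0$. These intervals contribute $tL(1-\Pi_0)=1-1/T$.
\item We have $g\in\bad_n^0$, and $f$ has empty backbone. Replacing $g(0)$ by $n-1$ gives an arbitrary pair with empty backbones whose upper forest has only one root. This is a prime of level $2$, so these intervals contribute $\Pi_2=1-1/T$.
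\end{itemize}
By Lemma~\ref{lem:bad}, \eqref{eq:T} and \eqref{eq:dT}, the cyclic intervals meeting $\bad_n$ are counted by
\[
2t\,\frac{d}{dt}\Big(1-\frac1T\Big)=\frac{2s}{(1-s^2)^2}=\sum_{j\text{ odd}}(j+1)s^j.
\]
We conclude by Theorem~\ref{thm:cyclic} and Lagrange inversion.
\end{proof}

\begin{cor}
As $n\to\infty$, we have
\[
\gamma_n\sim\frac{24}5\sqrt{\frac2{3\pi}}\;n^{-3/2}\Big(\frac{256}{27}\Big)^n,
\qquad \frac{\alpha_n}{\gamma_n}\to\frac{377}{512}.
\]
\end{cor}
\begin{proof}
The ratio $[t^n]s^j/[t^n]s$ is at most $j3^{1-j}$ and tends to this value. By dominated convergence, $[t^n]H(s)/[t^n]s\to H'(1/3)$ for every series $H$ with radius of convergence greater than $1/3$. For the two rational functions above, $H'(1/3)$ equals $72/5$ and $3393/320$. Stirling's formula applied to $[t^n]s=\binom{4n}n/(3n+1)$ ends the proof.
\end{proof}

\subsection{Maximal chains}

We return to general $m$. Let $M_{n,\ell}$ and $M^\circ_{n,\ell}$ be the numbers of maximal chains with $\ell$ cover relations in $\Tam^{(m)}_{n+1}$ and in $\cyc_n$ respectively.

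\begin{theorem}\label{thm:maximal}
We have
\[
\sum_{n,\ell\ge0}M_{n,\ell}\,t^n\frac{q^\ell}{\ell!}=\exp\Big(\sum_{n,\ell\ge1}M^\circ_{n,\ell}\,\frac{t^n}n\,\frac{q^\ell}{\ell!}\Big).
\]
Moreover, the maximal chains of $\cyc_n$ are exactly the $\langle P;a\rangle$, where $P$ is a prime maximal chain of $\lin_n$ and $0\le a<n$.
\end{theorem}
\begin{proof}
Fix $k$, and work in $\mathbb{Q}[\varepsilon_0,\dots,\varepsilon_k]/(\varepsilon_0^2,\dots,\varepsilon_k^2)$. For $0\le r\le k$, compare $f_r$ with $f_{r+1}$. Give a node the weight $1$ if it is not moved, $\varepsilon_r$ if it is simply moved, and $0$ otherwise. Let $\wt(\Gamma)$ be the product over all $r$ and all nodes.

This weight is multiplicative. Indeed, let $i$ be a node of a prime factor occupying $\{c,\dots,c'-1\}$. It is moved in $\Gamma$ if and only if it is moved in the factor. Suppose that it is moved from $f_r$ to $f_{r+1}$. If $f_r(i)+1<c'$, then being simply moved is decided inside the factor. Otherwise $f_r(i)+1=c'$, so $f_{r+1}(i)=\infty$. By Corollary~\ref{cor:prime}, the factor has level at most $r$. Then $f_{r+1}(c')=\infty$, by Lemma~\ref{lem:cuts}(2), or by our convention if $\Gamma$ is linear and $c'=mn$. Hence $i$ is simply moved both in $\Gamma$ and in the factor.

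By Lemma~\ref{lem:cover}, $\wt(\Gamma)$ is zero unless each step $f_r\le f_{r+1}$ is an equality or a cover. In that case it is the product of the $\varepsilon_r$ over the covers. Put $q=\varepsilon_0+\dots+\varepsilon_k$. Then $q^\ell/\ell!$ is the sum of all products of $\ell$ distinct variables, so
\[
L=\sum_{n,\ell} M_{n,\ell}\,t^n\frac{q^\ell}{\ell!},\qquad C=\sum_{n,\ell} M^\circ_{n,\ell}\,t^n\frac{q^\ell}{\ell!}.
\]
As $1,q,\dots,q^{k+1}$ are linearly independent, Theorem~\ref{thm:log} gives the identity modulo $q^{k+2}$. Since $k$ is arbitrary, the identity follows.

For the last claim, note that the maximal chains of length $k+1$ are the multichains of weight $\varepsilon_0\cdots\varepsilon_k$. The first node of a prime of level $j$ is moved from $f_j$ to $f_{j+1}$, so its weight is a multiple of $\varepsilon_j$. A cyclic multichain of nonzero weight therefore has only one prime per period, and this prime has the same weight.
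\end{proof}

For example, $\Tam_4$ has $1,4,2,2$ maximal chains of lengths $3,4,5,6$. It follows that $\CTam_3$ has six maximal chains of length $5$ and six of length $6$. To treat the affine lattice we need one more lemma.

\begin{lemma}\label{lem:lift}
Let $m=1$ and $n\ge2$. The maximal chains of $\cyc_n$ containing exactly one element of $\bad_n$ are in bijection with the maximal chains of $\cyc_n\setminus\bad_n$, by deletion of this element.
\end{lemma}
\begin{proof}
For $z\in\bad_n$, let $z^-$ be obtained by giving each backbone node $c$ the value $c+n-1$. This is a bijection from $\bad_n$ to the forests with empty backbone and one root per period. We write $x\mapsto x^+$ for its inverse. We use two facts.
\begin{enumerate}
\item[(a)] If $x\le z\in\bad_n$ and $x$ has empty backbone, then $x\le z^-$. This follows from \eqref{eq:short}.
\item[(b)] If $z^-\le y$ and $y$ has nonempty backbone, then $z\le y$. Indeed, a backbone node of $y$ is a root of $z^-$ or a descendant of one, so that root is on the backbone of $y$.
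\end{enumerate}

Take a maximal chain of $\cyc_n\setminus\bad_n$. Let $x$ be its last element with empty backbone, and $y$ the next one. The other steps are covers in $\cyc_n$, since no element of $\bad_n$ lies between their ends. The step $x<y$ moves at least two nodes, so it refines in $\cyc_n$ to a saturated chain $x<z_1<\dots<z_p<y$ with $p\ge1$ and all $z_i\in\bad_n$. By (a), $z_1^-=x$. If $p\ge2$, then $x<z_2^-<y$, which is impossible. The chain thus has a unique maximal refinement, obtained by inserting $x^+$.

Conversely, take a maximal chain of $\cyc_n$ with exactly one element $z\in\bad_n$. By (a), its predecessor is $z^-$. Let $y$ be its successor, and suppose that $z^-<w<y$ with $w\notin\bad_n$. If $w$ has nonempty backbone, then $z<w<y$ by (b), which is impossible. Otherwise $w$ has the same roots as $z^-$, and $z<w^+\le y$ by (b). This forces $y=w^+\in\bad_n$, which is also impossible. Hence deleting $z$ leaves a maximal chain.
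\end{proof}

Let $g_n$ be the number of standard tableaux of shifted staircase shape $(n,n-1,\dots,1)$. Let $g_n'$ be the number for the same shape with the last cell of its first row removed. With $\Cat_n=\binom{2n}{n}/(n+1)$, it is known from \cite{Thr} and from \cite{AKR,Pan} that
\[
g_n=\binom{n+1}2!\;\prod_{i=0}^{n-1}\frac{i!}{(2i+1)!},\qquad
g_n'=g_n\,\frac{\Cat_n\,\Cat_{n-2}}{2\,\Cat_{2n-3}}\quad(n\ge3).
\]

\begin{theorem}
The lattice $\CTam_n$ has exactly $n\,g_n$ chains of maximal length $\binom{n+1}2$. For $n\ge3$, the lattice $\ATam_n$ has exactly $n\,g_n'$ chains of maximal length $\binom{n+1}2-1$.
\end{theorem}
\begin{proof}
We first recall, in our coordinates, the description of the longest chains of $\Tam_{n+1}\cong\lin_n$ due to Fishel and Nelson \cite{FN}. Read $\infty$ as $n$. From the minimum to the maximum, the sum of the values increases by $\binom{n+1}2$, which bounds the length of every chain. In a chain of that length, each step raises one value by $1$. For $0\le i<j\le n$, denote by $(i,j)$ the step at which the value of $i$ becomes $j$.

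Clearly $(i,j)$ precedes $(i,j+1)$. Also $(i-1,j)$ precedes $(i,j)$. Otherwise, just after $(i,j)$, condition \eqref{eq:nest} would force the value of $i-1$ to be $i-1$, and the later step $(i-1,i)$ would violate \eqref{eq:nest}. Conversely, consider any ordering of the steps obeying these two rules. At each stage, the nodes with $f(i)>i$ form an initial segment on which $f$ is nonincreasing, so $f$ is a forest. The longest chains are therefore the standard tableaux of shifted staircase shape with cells $(i,j)$.

In such a chain, a forest is in $\bad_n^0$ exactly when $(0,n)$ has been performed and no step $(i,n)$ with $i\ge1$ has. Every longest chain thus meets $\bad_n^0$, and is prime by Lemma~\ref{lem:bad}. Theorem~\ref{thm:maximal} gives the claim for $\CTam_n$.

By Lemma~\ref{lem:lift}, it remains to count the tableaux whose chain meets $\bad_n^0$ exactly once. These are the tableaux in which $(1,n)$ immediately follows $(0,n)$. Deleting $(0,n)$ maps them bijectively to the tableaux of the truncated shape. The inverse inserts $(0,n)$ just before $(1,n)$. This is allowed because $(0,n-1)$ precedes $(1,n-1)$, which precedes $(1,n)$.
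\end{proof}

In particular, the oriented $n$-cycle has $3$, $16$ and $350$ maximal green sequences of maximal length for $n=3,4,5$.

\begin{thebibliography}{BMC24}

\bibitem[Ada16]{Ada} T.~Adachi. The classification of $\tau$-tilting modules over Nakayama algebras. \emph{J. Algebra} \textbf{452} (2016), 227--262.

\bibitem[AKR11]{AKR} R.~M. Adin, R.~C. King and Y.~Roichman. Enumeration of standard Young tableaux of certain truncated shapes. \emph{Electron. J. Combin.} \textbf{18}(2) (2011), P20.

\bibitem[AI20]{AI} P.~J. Apruzzese and K.~Igusa. Stability conditions for affine type $A$. \emph{Algebr. Represent. Theory} \textbf{23} (2020), 2079--2111.

\bibitem[BD25]{BD} G.~Barkley and C.~Defant. The affine Tamari lattice. arXiv:2502.07198 (2025).

\bibitem[BB09]{BB} O.~Bernardi and N.~Bonichon. Intervals in Catalan lattices and realizers of triangulations. \emph{J. Combin. Theory Ser. A} \textbf{116} (2009), 55--75.

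\bibitem[BF26]{BF} P.~Biane and W.~Fang. Decomposition of greedy Tamari intervals and bipartite planar maps. arXiv:2607.01206 (2026).

\bibitem[BMC24]{BMC} M.~Bousquet-M\'elou and F.~Chapoton. Intervals in the greedy Tamari posets. \emph{Comb. Theory} \textbf{4} (2024). arXiv:2303.18077.

\bibitem[BFP11]{BFP} M.~Bousquet-M\'elou, \'E.~Fusy and L.-F. Pr\'eville-Ratelle. The number of intervals in the $m$-Tamari lattices. \emph{Electron. J. Combin.} \textbf{18}(2) (2011), P31.

\bibitem[Cha06]{Cha} F.~Chapoton. Sur le nombre d'intervalles dans les treillis de Tamari. \emph{S\'em. Lothar. Combin.} \textbf{55} (2006), B55f.

\bibitem[FN14]{FN} S.~Fishel and L.~Nelson. Chains of maximum length in the Tamari lattice. \emph{Proc. Amer. Math. Soc.} \textbf{142} (2014), 3343--3353.

\bibitem[GS20]{GS} H.~Gao and R.~Schiffler. On the number of $\tau$-tilting modules over Nakayama algebras. \emph{SIGMA} \textbf{16} (2020), 058.

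\bibitem[HT72]{HT} S.~Huang and D.~Tamari. Problems of associativity: a simple proof for the lattice property of systems ordered by a semi-associative law. \emph{J. Combin. Theory Ser. A} \textbf{13} (1972), 7--13.

\bibitem[Li26]{Li} S.~J. Li. Enumerating pattern-avoiding translation-invariant total orders. arXiv:2609.25656 (2026).

\bibitem[Pan12]{Pan} G.~Panova. Tableaux and plane partitions of truncated shapes. \emph{Adv. in Appl. Math.} \textbf{49} (2012), 196--217.

\bibitem[Spi56]{Spi} F.~Spitzer. A combinatorial lemma and its application to probability theory. \emph{Trans. Amer. Math. Soc.} \textbf{82} (1956), 323--339.

\bibitem[Thr52]{Thr} R.~M. Thrall. A combinatorial problem. \emph{Michigan Math. J.} \textbf{1} (1952), 81--88.

\end{thebibliography}

\end{document}
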